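\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\md}{\,\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title[The mean values of the Mertens error terms]{On the sign of the mean values of the Mertens error terms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M26, 11N05}
\keywords{Mertens' theorems, Riemann hypothesis, explicit formula}

\begin{abstract}
Let $E_1,E_2,E_3$ be the remainders in Mertens' three theorems. Zhao proved, for $i=1$ and for $i=2$, that $\int_2^X E_i(x)\md x$ is positive for every $X>2$ if and only if the Riemann hypothesis is true. We give a short proof that treats the two cases together and needs neither a computer verification nor the estimates of Rosser and Schoenfeld. A brief further argument gives the same criterion for $i=3$, without Zhao's assumption on the zero-free region.
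\end{abstract}

\maketitle

\section{Introduction}

\subsection{The three error terms}
With $\gamma_E$ standing for Euler's constant, write
\begin{align*}
E_1(x)&:=\sum_{p\leq x}\frac{\log p}{p}-\log x-\mc{E}_1,\\
E_2(x)&:=\sum_{p\leq x}\frac1p-\log\log x-\mc{E}_2,\\
E_3(x)&:=\frac{1}{\log x}\prod_{p\leq x}\Big(1-\frac1p\Big)^{-1}-e^{\gamma_E},
\end{align*}
where
\[
\mc{E}_1:=-\gamma_E-\sum_p\sum_{k\geq2}\frac{\log p}{p^k}=-1.3325\ldots,\quad
\mc{E}_2:=\gamma_E-\sum_p\sum_{k\geq2}\frac{1}{kp^k}=0.2614\ldots.
\]
By Mertens' theorems and the prime number theorem, all three functions tend to $0$. Rosser and Schoenfeld \cite{RS} verified that they are positive on $[2,10^8]$, but the positivity does not persist (see Robin \cite{Rob} and Diamond and Pintz \cite{DP}).

The difference $\pi(x)-\mathrm{li}(x)$ has a comparable bias. Making a claim of Pintz explicit, Johnston \cite{Joh} showed that its integral over $[2,X]$ is negative for every $X>2$ exactly when the Riemann hypothesis (RH) holds. Zhao \cite[Theorem 1]{Zhao} then found the counterpart for
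\[
F_i(X):=\int_2^X E_i(x)\md x .
\]
Our main purpose is to simplify its proof.

\begin{theorem}[Zhao]\label{thm main}
Let $i\in\{1,2\}$. Then RH holds if and only if $F_i(X)>0$ for every $X>2$.
\end{theorem}

The only earlier proof we know of is the one in \cite{Zhao}. Besides the explicit formula, its sufficiency part takes four results from \cite{RS}: the inequalities $E_1(x)>0$, $E_2(x)>0$ and $\theta(x)<x$ for $x\leq10^8$, and the bound $\psi(x)-\theta(x)>0.98\sqrt x$ for $x\geq121$. The case $i=2$ has a separate argument, which passes through $\pi(x)-\mathrm{li}(x)$ and an auxiliary inequality proved by another application of the explicit formula.

None of these steps is needed here. We apply the explicit formula once, to a non-negative test function. The trivial zeros and the proper prime powers then contribute positively, and the bound on the non-trivial zeros for $i=2$ is an integral of the bound for $i=1$. The elementary inequality $\mathrm{lcm}(1,\dots,m)\geq2^{m-1}$ shows that the squares outweigh the zeros as soon as $X\geq4$, and the range $X<4$ involves only the primes $2$ and $3$. For necessity we use Landau's theorem, as Zhao does. We apply it to $F_i$ itself, which avoids the reduction to prime-power counting functions and the evaluation of special integrals.

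The same lemmas also handle the product.

\begin{theorem}\label{thm product}
If RH is true, then $F_3(X)>0$ for every $X>2$. If RH is false, then $F_3(X)$ takes both signs for arbitrarily large $X$.
\end{theorem}

This is \cite[Theorem 2]{Zhao} with one hypothesis removed. When $\zeta(s)$ has zeros with real part arbitrarily near $1$, Zhao assumes that the zero-free region has a regular boundary, and asks whether this can be avoided. A recent preprint \cite{OAI} announces that there are no zeros with real part above $7/8$, which would exclude that case. We make no use of it.

Several of our devices are borrowed. Identity \eqref{mean} below is a Stieltjes form of the starting point in \cite[\S2]{Zhao}. For $i=1$ our smoothed explicit formula is essentially Lemma 2.4 of Lamzouri, Li and Soundararajan \cite{LLS}, and the standard device of producing the weight $1/\log t$ by integrating over an exponent appears in their Lemmas 2.5 and 2.6. The bound on the least common multiple is well known (see \cite{Far}), and its proof by beta integrals follows Gelfond, Shnirelman and Nair \cite{Nair}. That squares are the source of the bias is classical. Lin \cite[\S2.3]{Lin} has recently used them under RH to bound a related integral for $x\geq10^{12}$.

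\subsection{Notation and standard facts}
The letter $p$ denotes a prime, and $q$ denotes a \emph{proper} prime power $p^k$, $k\geq2$. As usual $\Lambda$ is von Mangoldt's function, $\theta(x)=\sum_{p\leq x}\log p$ and $\psi(x)=\sum_{n\leq x}\Lambda(n)$. We write $\sigma=\Re(s)$. Sums over $\rho=\beta+i\gamma$ run through the non-trivial zeros of $\zeta(s)$, with multiplicity. Put
\[
w_1(t):=1,\qquad w_2(t):=\frac1{\log t}.
\]
For $i\in\{1,2\}$ we then have
\begin{equation}\label{dE}
\mathrm{d}E_i(t)=\frac{w_i(t)}{t}\md\big(\theta(t)-t\big)\quad(t>1),\qquad \lim_{t\to\infty}E_i(t)=0 .
\end{equation}

Apart from the prime number theorem and the absence of real zeros of $\zeta(s)$ in $(0,1)$, we quote three textbook results. See \cite[Theorem 12.5]{MV}, \cite[Chapter 12]{Dav} and \cite[Lemma 15.1]{MV}, respectively.

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
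\item If $t\geq2$ is not a prime power, then
\[
t-\psi(t)=\sum_\rho\frac{t^\rho}{\rho}+h(t),\qquad h(t):=\log2\pi+\tfrac12\log(1-t^{-2}).
\]
The partial sums over $|\gamma|\leq T$ converge boundedly on each interval $[2,Y]$.
\item $2\sum_\rho\Re(1/\rho)=2+\gamma_E-\log4\pi<0.047$.
\item \textup{(Landau)} Let $A$ be real and continuous on $[2,\infty)$, and either eventually non-negative or eventually non-positive. If $\int_2^\infty A(x)x^{-s-1}\md x$ has finite abscissa of convergence $\sigma_c$, then it is holomorphic for $\sigma>\sigma_c$ and has a singularity at $s=\sigma_c$.
\end{enumerate}
\end{lemma}

Under RH, (b) says that $\sum_\rho|\rho|^{-2}<0.047$. Each term is then below $0.047$, so $\gamma^2=|\rho|^2-\frac14>0.98|\rho|^2$ and
\begin{equation}\label{zero sum}
\sum_\rho\frac1{\gamma^2}<\frac1{20}.
\end{equation}

\section{Squares against zeros: Proof of Theorem~\ref{thm main}, sufficiency}\label{sec suff}

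Assume RH and let $i\in\{1,2\}$. The function $E_i$ decreases between consecutive primes, and
\begin{align*}
E_1(3^-)&=\tfrac{\log2}{2}-\log3-\mc{E}_1>0.5, & E_1(4)&=\tfrac{\log2}{2}+\tfrac{\log3}{3}-\log4-\mc{E}_1>0.6,\\
E_2(3^-)&=\tfrac12-\log\log3-\mc{E}_2>0.1, & E_2(4)&=\tfrac56-\log\log4-\mc{E}_2>0.2 .
\end{align*}
Thus $E_i>0$ on $[2,4]$, and we may fix $X\geq4$. Define
\[
\phi_i(t):=\big(\min(t,X)-2\big)\frac{w_i(t)}{t}\quad(t\geq2),\qquad
R_i:=\frac{\sqrt X\,w_i(X)+\sqrt2\,w_i(2)}{20}.
\]

\begin{lemma}\label{lem zeros}
Under RH, $F_i(X)\geq\sum_q\Lambda(q)\phi_i(q)-R_i$.
\end{lemma}

\begin{proof}
Integration by parts and \eqref{dE} give
\begin{equation}\label{mean}
\begin{split}
F_i(X)&=-\int_2^\infty\big(\min(t,X)-2\big)\md E_i(t)\\
&=\sum_q\Lambda(q)\phi_i(q)+\int_2^\infty\phi_i(t)\md\big(t-\psi(t)\big).
\end{split}
\end{equation}
The function $\phi_i$ is continuous, piecewise smooth and zero at $t=2$, and $\phi_i^{(j)}(t)\ll_X t^{-j-1}$ for $t>X$ and $j=0,1,2$. Since $\psi(t)\sim t$, the last integral in \eqref{mean} equals
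\begin{equation}\label{explicit}
-\int_2^\infty\big(t-\psi(t)\big)\phi_i'(t)\md t=\sum_\rho\Phi_i(\rho)+\int_2^\infty\phi_i(t)h'(t)\md t,
\end{equation}
where $\Phi_i(z):=\int_2^\infty\phi_i(t)t^{z-1}\md t$. Here we inserted Lemma~\ref{facts}(a) and integrated each term by parts. Termwise integration is valid on $[2,Y]$ by bounded convergence. We may then let $Y\to\infty$, because one more integration by parts gives $\rho^{-1}\int_Y^\infty t^\rho\phi_i'(t)\md t\ll_X|\rho|^{-2}Y^{-1/2}$ for $Y>X$.

The integral on the right of \eqref{explicit} is positive, as $h$ is increasing. For $\Re(z)<1$ and $z\neq0$ we have
\[
\Phi_1(z)=\int_2^X\!\!\int_x^\infty t^{z-2}\md t\md x=\frac{X^z-2^z}{z(1-z)},
\]
and so
\[
|\Phi_1(\rho-u)|\leq\frac{X^{1/2-u}+2^{1/2-u}}{\gamma^2}\qquad(u\geq0).
\]
Since $w_2(t)=\int_0^\infty t^{-u}\md u$, Fubini's theorem gives $\Phi_2(\rho)=\int_0^\infty\Phi_1(\rho-u)\md u$. Taking $u=0$ if $i=1$, and integrating over $u$ if $i=2$, we obtain $|\Phi_i(\rho)|\leq20R_i/\gamma^2$. Now apply \eqref{zero sum}.
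\end{proof}

\begin{lemma}\label{lem squares}
Unconditionally, $\frac12\sum_{q\leq X}\Lambda(q)w_i(q)>R_i$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\sqrt X\rfloor\geq2$ and $L=\mathrm{lcm}(1,\dots,m)=e^{\psi(m)}$. Each integral in the identity
\[
1=\sum_{j=0}^{m-1}\binom{m-1}{j}\int_0^1t^j(1-t)^{m-1-j}\md t
\]
is positive and is an integer combination of $1,\frac12,\dots,\frac1m$, so it is at least $1/L$. Hence $L\geq2^{m-1}$ and $\psi(m)\geq\frac23(m-1)$.

Keep only the terms $q=n^2$, for which $\Lambda(q)=\Lambda(n)$. We have $\sqrt2\,w_i(2)<3w_i(4)$ and $\sqrt X<m+1$, so the left side of the lemma minus the right side is at least
\[
\Big(\frac{\log2}{2}-\frac3{20}\Big)w_i(4)+\frac12\sum_{3\leq n\leq m}\Lambda(n)w_i(n^2)-\frac{m+1}{20}\,w_i(X).
\]
The first bracket is positive and $w_i$ is non-increasing, so this is at least
\[
\Big(\frac{\psi(m)}{2}-\frac{m+4}{20}\Big)w_i(X)\geq\frac{17m-32}{60}\,w_i(X)>0.\qedhere
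\]
\end{proof}

For $q\leq X$ we have $\phi_i(q)=(1-2/q)w_i(q)\geq\frac12w_i(q)$, and for $q>X$ we have $\phi_i(q)\geq0$. The two lemmas therefore give $F_i(X)>0$.

\section{The Mellin transform: Proof of Theorem~\ref{thm main}, necessity}\label{sec nec}

Choose $\delta>0$ so small that $\zeta(s)$ has no zero in the simply connected domain
\[
\Omega:=\{\sigma>1\}\cup\{\sigma>\tfrac12,\ |\Im(s)|<\delta\}.
\]
For $i\in\{1,2\}$ and $\sigma>1$, let
\begin{equation}\label{mellin}
M_i(s):=\int_2^\infty F_i(x)x^{-s-1}\md x=\frac1s\int_2^\infty E_i(x)x^{-s}\md x .
\end{equation}

\begin{lemma}\label{lem mellin}
The function $M_i$ extends holomorphically to $\Omega$. If it extends holomorphically to the half-plane $\sigma>\frac12$, then RH is true.
\end{lemma}

\begin{proof}
By \eqref{dE} and integration by parts,
\[
N_i(s):=s(s-1)M_i(s)=2^{1-s}E_i(2^-)+\sum_p\frac{w_i(p)\log p}{p^s}-\int_2^\infty\frac{w_i(t)}{t^s}\md t .
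\]
So, up to entire functions, both $N_1(s)$ and $-N_2'(s)$ equal
\[
\sum_p\frac{\log p}{p^s}-\frac1{s-1}=\Big(-\frac{\zeta'}{\zeta}(s)-\frac1{s-1}\Big)-\sum_q\frac{\Lambda(q)}{q^s}.
\]
The last series is holomorphic for $\sigma>\frac12$, and the poles of the bracket are exactly the zeros of $\zeta(s)$. This proves the second assertion, and shows that $N_1$ and $N_2$ extend to $\Omega$. Finally, $E_i(x)\to0$ and \eqref{mellin} imply that $N_i(\sigma)\to0$ as $\sigma\to1^+$. Hence $M_i$ has no pole at $s=1$.
\end{proof}

Suppose that $F_i(X)\geq0$ for all large $X$. By Lemma~\ref{lem mellin}, $M_i$ has no singularity on the real ray $s>\frac12$. By Landau's theorem, the first integral in \eqref{mellin} therefore converges and is holomorphic for $\sigma>\frac12$, and Lemma~\ref{lem mellin} gives RH. This proves Theorem~\ref{thm main}. \qed

\section{The Euler product: Proof of Theorem~\ref{thm product}}\label{sec product}

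Put $g:=e^{-\gamma_E}E_3$ and $G:=e^{-\gamma_E}F_3$. Expanding the logarithm of the product gives
\begin{equation}\label{log}
g(x)\geq\log\big(1+g(x)\big)=E_2(x)-r(x),\qquad r(x):=\sum_{p>x}\sum_{k\geq2}\frac1{kp^k},
\end{equation}
where $0\leq r(x)\ll1/x$.

First assume RH. On $[2,4]$ we have $E_3(x)\geq\min(2/\log3,\,3/\log4)-e^{\gamma_E}>0$. For $X\geq4$, integrate \eqref{log} and apply Lemma~\ref{lem zeros} to get
\[
G(X)\geq\sum_p\sum_{k\geq2}\frac{\min(p^k,X)-\min(p,X)}{kp^k}-R_2 .
\]
Every term of the double sum is non-negative. A term with $q=p^k\leq X$ is at least $1/(2k)=\frac12\Lambda(q)w_2(q)$. Hence $G(X)>0$ by Lemma~\ref{lem squares}.

For the second assertion, suppose that $G$ is eventually non-positive or eventually non-negative. We must deduce RH. We claim that
\[
K(Y):=\int_2^YF_2(X)X^{-3/2}\md X
\]
is bounded on one side.

\medskip
\textit{Case 1: $G\leq0$ eventually.} By \eqref{log}, $F_2(X)\leq G(X)+O(\log X)$, so $K$ is bounded above.

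\medskip
\textit{Case 2: $G\geq0$ eventually.} Choose $a\geq e^5$ such that $G\geq0$ and $|g|\leq\frac14$ on $[a,\infty)$. All jumps of $g$ are upward, and between primes $g'(x)=-(1+g(x))/(x\log x)$. Thus $\mathrm{d}g(x)\geq-\mathrm{d}x/(4x)$ on $[a,\infty)$. Because $G\geq0$ there, for $X\geq a$ we get
\begin{align*}
\int_a^Xg(x)^2\md x&=\Big[G(x)g(x)\Big]_a^X-\int_a^XG(x)\md g(x)\\
&\leq\frac14G(X)+\frac14\int_a^X\frac{G(x)}{x}\md x+O(1).
\end{align*}
On $[a,\infty)$ we also have $E_2\geq\log(1+g)\geq g-g^2$, and therefore
\[
F_2(X)\geq\frac34G(X)-\frac14\int_a^X\frac{G(x)}{x}\md x-O(1).
\]
Multiply by $X^{-3/2}$, integrate over $[a,Y]$, and interchange the order of integration in the second term. Since $\int_x^YX^{-3/2}\md X\leq2x^{-1/2}$, the result is
\[
K(Y)\geq\Big(\frac34-\frac12\Big)\int_a^YG(x)x^{-3/2}\md x-O(1).
\]
So $K$ is bounded below, and the claim is proved.

\medskip
In either case there is a real constant $C$ such that $A(Y):=\sqrt Y\,(K(Y)+C)$ has constant sign. For $\sigma>1$, integration by parts gives
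\[
\int_2^\infty A(Y)Y^{-s-1}\md Y=\frac{2^{1/2-s}C+M_2(s)}{s-\frac12}.
\]
The right side is holomorphic on $\Omega$ by Lemma~\ref{lem mellin}. By Landau's theorem the left side is holomorphic for $\sigma>\frac12$. Hence $M_2$ extends to that half-plane, and Lemma~\ref{lem mellin} gives RH. \qed

\section{Concluding remarks}
\begin{enumerate}
\item The proofs use no individual zero of $\zeta(s)$. The only numerical information about the non-trivial zeros is the closed formula in Lemma~\ref{facts}(b).

\item Lemma~\ref{lem squares} gives away a constant factor, which is affordable because the sum \eqref{zero sum} is small. Zhao also studies the limiting size of $F_i$, and analogues for quadratic characters and arithmetic progressions. Those results depend on the exact asymptotic contribution of the squares, and we have not treated them here.
\end{enumerate}

\end{document}
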